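\documentclass[prb,aps,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\kh}{\hat{\bm k}}
\newcommand{\ws}{\bm w_{s}}
\newcommand{\wn}{\bm w_{n}}

\begin{document}

\title{Inertia of the Supersolid State: normal fluid, superfluid, lattice, and entrainment densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At nonzero temperature $T$ a supersolid has three velocities: those of the superfluid, the lattice, and the normal fluid. Saslow has given linear equations in which each velocity carries an independent, undetermined mass. We show that a fourth density is needed, describing entrainment between the normal fluid and the lattice, and we give the nonlinear equations. We then calculate all four densities through order $T^{d+1}$, in $d$ dimensions and for any lattice symmetry, from the ground state energy alone. This extends Landau's formula for the normal fluid density to a supersolid with a deformable lattice. The mass $\rho_{n}$ carried by the normal fluid is Landau's expression with each phonon branch weighted by its Doppler coefficient. It differs from the thermal loss of superfluid density, and under simple conditions it is negative, so that in thermal counterflow the superfluid moves along with the heat. Every stable isotropic state has three propagating longitudinal modes at high frequency, whose velocities interlace the two found at low frequency. Explicit results are given for the ring geometry.
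\end{abstract}

\maketitle

\section{Introduction}
\label{s:Intro}

In Landau's theory of superfluid $^{4}$He (1941), the normal fluid density plays three roles.\cite{Landau41} It gives the momentum of a drifting gas of excitations, the mass that this gas transports, and the thermal reduction of the superfluid density. Galilean invariance makes the three equal, and for phonons it fixes their value in terms of the sound velocity.

In 1969 Andreev and Lifshitz (AL) gave a hydrodynamics for the supersolid in which, apart from diffusion, the excitations move with the lattice.\cite{AL69,Later} In 1970 Leggett showed that the superfluid density $\rho_{s}$ is less than the total density $\rho$ even at $T=0$.\cite{Leggett70} In 2005 Son found the general low energy action.\cite{Son05} At $T=0$ this description has since been tested in detail against microscopic calculations for atomic gases.\cite{Platt24,Poli24,Sindik24} Recent studies leave the extension to $T>0$, including the distinction between the normal and lattice densities, as an open problem.\cite{Blakie26,Madhusudan26}

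In 2025 Saslow proposed that the lattice velocity $\bm v_{L}$ and the normal fluid velocity $\bm v_{n}$ are independent, with the lattice bearing the mass $\rho_{L}=\rho-\rho_{s}-\rho_{n}$.\cite{Saslow25} Taking the kinetic energy to be that of three separate masses, he obtained linear equations in which drag locks $\bm v_{n}$ to $\bm v_{L}$ at low frequency. The densities were left as parameters. At high frequency he found two propagating longitudinal modes and a third at zero frequency.

Three other lines of work bear on this problem. First, the kinetics of quasiparticles in a deformable crystal, where mass flux and quasimomentum are distinct, is due to Andreev and Pushkarov.\cite{AP85,Pushkarov09} Second, Berger, Prokof'ev, and Svistunov (BPS) have obtained $\rho_{s}(T)$ at low $T$ for a superfluid without Galilean invariance, such as one on a rigid lattice.\cite{BPS} Their system has one phonon branch and no lattice dynamics. Third, Zawi\'slak {\it et al} have obtained, at $T=0$, in one dimension, and to first order in the flow, the Doppler shifts of the two sounds of a supersolid.\cite{Zawislak24} (For the thermodynamics of supersolid phonons in the absence of flow, see Ref.~\onlinecite{Rakic24}.)

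The present work finds the phonon spectrum of a general supersolid to second order in the flow, and from it all of the inertial coefficients of the three-velocity theory. The formulas of Landau and of BPS are recovered as limits.

\section{Results}
\label{s:Results}

We consider a stable supersolid with Galilean and time-reversal invariance, periodic in all $d$ dimensions, and free of vortices and dislocations. We assume that its ground state energy is a smooth local function of density, strain, and superflow, and that its only gapless excitations are the $d+1$ phonon branches $\alpha$, with velocities $c_{\alpha}$. For the dynamics we assume that the excitations are in local equilibrium, and we neglect diffusion. We set $k_{B}=1$.

The three roles of Landau's normal fluid density are taken by three different quantities. For an isotropic lattice, to leading order in $T$, they are as follows.

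a. The quasimomentum per unit drift velocity is $\rho_{p}=\sum_{\alpha}\rho_{\alpha}$, where
\begin{equation}
\rho_{\alpha}=\frac{(d+1)A_{d}T^{d+1}}{c_{\alpha}^{d+2}},\qquad
A_{1}=\frac{\pi}{6\hbar},\quad A_{2}=\frac{\zeta(3)}{2\pi\hbar^{2}},\quad A_{3}=\frac{\pi^{2}}{90\hbar^{3}},
\label{Landau}
\end{equation}
is Landau's expression for one branch.

b. The mass current per unit drift velocity is $\rho_{n}=\sum_{\alpha}\gamma_{\alpha}\rho_{\alpha}$. The Doppler coefficients $\gamma_{\alpha}$ are given in closed form by \eqref{gamma12}. If the density-strain coupling is negligible, and $\rho_{s}$ does not increase on adding mass or on stretching the lattice, then $\rho_{n}<0$. The precise condition is \eqref{criterion}.

c. The thermal change $\delta\rho_{s}$ of the superfluid density is given by \eqref{mainS}. It contains terms that couple different branches, and in general it is not $-\rho_{n}$. Thus $\rho_{L}$ also changes at order $T^{d+1}$.

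Eqs.~\eqref{mainP}--\eqref{mainS} give these three quantities for any lattice symmetry, and are our main result. For the dynamics we find the following, without restriction to low $T$.

a. The lattice is subject to an inertial force from the normal fluid, proportional to the entrainment density $\rho_{e}\equiv\rho_{p}-\rho_{n}$. Ref.~\onlinecite{Saslow25} is the case $\rho_{e}=0$. At low $T$ that requires the weighted average of the $\gamma_{\alpha}$ to be unity, which no symmetry enforces.

b. The fractional change in the square of the transverse velocity, between high and low frequency, is $\rho_{n}^{2}/[\rho_{p}(\rho-\rho_{s})]$.

c. At high frequency all three longitudinal modes propagate, and their velocities interlace the two AL velocities. At nonzero wavevector no mode grows, and none has zero frequency.

\section{Thermodynamics of a Supersolid}
\label{s:Thermo}

We label the lattice points by their reference positions $X_{a}$, and call their actual positions $x_{i}(X,t)$. A dot is a time derivative at fixed $X$, and $\partial_{a}=\partial/\partial X_{a}$. The deformation is $F_{ia}=\partial_{a}x_{i}$, and $\bm v_{L}=\dot{\bm x}$. Per unit reference volume we employ the mass $n$ (equal to $\rho$ in equilibrium), entropy $S$, momentum $\bm j$, and quasimomentum $\bm p$ of the excitations. For atoms of mass $m$ the superfluid phase is $m\theta/\hbar$, so that $\partial_{a}\theta=F_{ia}v_{si}$. The two Galilean invariant velocities are
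\begin{equation}
\ws=F^{T}(\bm v_{s}-\bm v_{L}),\qquad \wn=F^{-1}(\bm v_{n}-\bm v_{L}).
\end{equation}

The energy $\varepsilon$ in the frame of the lattice satisfies
\begin{equation}
d\varepsilon=\mu\,dn+T\,dS+\Lambda_{ia}dF_{ia}+\bm g\cdot d\ws+\wn\cdot d\bm p,
\label{deps}
\end{equation}
where $\mu$ is the chemical potential per mass, $\Lambda$ is the total stress, and $\bm g$ is the mass current through the lattice. A boost gives $\bm j=n\bm v_{L}+F\bm g$ and the laboratory energy $E=\varepsilon+\bm v_{L}\cdot F\bm g+\frac12nv_{L}^{2}$. Hence
\begin{equation}
dE=(\mu-\tfrac12v_{L}^{2})dn+T\,dS+(\Lambda_{ia}-v_{Li}g_{a})dF_{ia}+\bm v_{L}\cdot d\bm j+g_{a}d(\partial_{a}\theta)+\wn\cdot d\bm p .
\label{dE}
\end{equation}

The potential $\Phi=\varepsilon-TS-\wn\cdot\bm p$ is a function of $n$, $T$, $F$, $\ws$, and $\wn$. Time reversal forbids terms linear in the velocities, so to second order
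\begin{equation}
\Phi=\Phi_{0}+\tfrac12\ws\cdot\rho_{s}\cdot\ws+\ws\cdot\rho_{n}\cdot\wn-\tfrac12\wn\cdot\rho_{p}\cdot\wn .
\label{Phi}
\end{equation}
This defines three tensors. For an isotropic lattice they are scalars, and \eqref{Phi} gives $\bm g=\rho_{s}\ws+\rho_{n}\wn$ and $\bm p=\rho_{p}\wn-\rho_{n}\ws$. With $\rho_{L}\equiv\rho-\rho_{s}-\rho_{n}$ and $\rho_{e}\equiv\rho_{p}-\rho_{n}$, to linear order
\begin{equation}
\bm j=\rho_{s}\bm v_{s}+\rho_{n}\bm v_{n}+\rho_{L}\bm v_{L},\qquad
\bm p=\rho_{n}(\bm v_{n}-\bm v_{s})+\rho_{e}(\bm v_{n}-\bm v_{L}).
\label{jp}
\end{equation}
The velocity-dependent part of $E$ is
\begin{align}
E_{\rm kin}&=\tfrac12\rho_{s}v_{s}^{2}+\tfrac12\rho_{n}v_{n}^{2}+\tfrac12\rho_{L}v_{L}^{2}+\tfrac12\rho_{e}(\bm v_{n}-\bm v_{L})^{2}\nonumber\\
&=\tfrac12\rho_{s}v_{s}^{2}+\tfrac12(\rho-\rho_{s})v_{L}^{2}+\rho_{n}\bm v_{L}\cdot\wn+\tfrac12\rho_{p}w_{n}^{2}.
\label{Ekin}
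\end{align}
The term in $\rho_{e}$ has the form of the entrainment in a mixture of superfluids.\cite{AB75} It cannot be removed by redefining the velocities, since $\bm v_{s}$ is fixed by the phase, $\bm v_{L}$ by the lattice, and $\bm v_{n}$ by the entropy flux.

By a stable state we mean one in which the energy is a positive definite quadratic form for long wavelength disturbances. By \eqref{Ekin} this requires
\begin{equation}
\rho_{s}>0,\qquad \rho_{p}>0,\qquad \rho_{p}(\rho-\rho_{s})>\rho_{n}^{2}.
\label{stab}
\end{equation}
The sign of $\rho_{n}$ is not restricted.

\section{Dynamics of a Supersolid}
\label{s:Dynamics}

With $D$ a positive drag tensor, the nonlinear equations of motion are (see Appendix~\ref{app:IrTh})
\begin{align}
\dot n+\partial_{a}g_{a}&=0,\label{eqn}\\
\dot\theta+\mu-\tfrac12v_{L}^{2}&=0,\label{eqth}\\
\partial_{t}j_{i}-\partial_{a}(\Lambda_{ia}-v_{Li}g_{a})&=0,\label{eqj}\\
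\dot F_{ia}-\partial_{a}v_{Li}&=0,\label{eqF}\\
\dot p_{a}+\partial_{b}(p_{a}w_{nb})+p_{b}\partial_{a}w_{nb}+S\partial_{a}T&=-D_{ab}w_{nb},\label{eqp}\\
\dot S+\partial_{a}(Sw_{na})&=\wn\cdot D\cdot\wn/T.\label{eqS}
\end{align}

To compare with Ref.~\onlinecite{Saslow25} we linearize for an isotropic lattice, using primes for deviations from equilibrium. We split the stress as $\Lambda'_{ia}=\lambda_{ia}-P'\delta_{ia}$, with $P'=\rho\mu'+ST'$. From \eqref{eqj} we subtract \eqref{eqp} and $\rho$ times the gradient of \eqref{eqth}. Then \eqref{jp} gives
\begin{equation}
\rho_{L}\dot v_{Li}=-\rho_{L}\partial_{i}\mu+\partial_{a}\lambda_{ia}-D(v_{Li}-v_{ni})-\rho_{e}(\dot v_{Li}-\dot v_{ni}).
\label{vL}
\end{equation}
The first three forces are those found by Saslow. The fourth is new.

\section{Densities at Low Temperature}
\label{s:Densities}

{\bf General Lattice.} We write the ground state energy as
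\begin{equation}
\varepsilon=\varepsilon_{0}(n,F)+\tfrac12R_{ab}(n,F)w_{sa}w_{sb}+\tfrac1{24}Q_{abcd}w_{sa}w_{sb}w_{sc}w_{sd}+\dots
\label{ground}
\end{equation}
It can be found from a static calculation with a strained cell and a phase twist. Below, $R$ without arguments is its value in the reference state, which is the tensor $\rho_{s}$ at $T=0$.

A plane wave along $\kh$ has $d+1$ amplitudes $\xi=(n',\bm e)$, where $F'_{ia}=e_{i}\hat k_{a}$. Let $R_{1}$ and $R_{2}$ be the terms of first and second order in $\xi$ in the Taylor series of $R(n,F)$, and let $K/2$ be the term of second order in $\varepsilon_{0}$. With
\begin{equation}
R_{k}=\kh\cdot R\cdot\kh,\qquad \sigma=(n'-\kh\cdot R\cdot\bm e)/R_{k},\qquad \bm V=\sigma\kh+\bm e,
\end{equation}
we define, for a wave of velocity $c$, three more quadratic forms in $\xi$:
\begin{align}
M&=R_{k}\sigma^{2}+\bm e\cdot(\rho-R)\cdot\bm e,\label{M}\\
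\Gamma&=\ws\cdot R_{1}\cdot\bm V+(\ws\cdot R\cdot\kh)\,e^{2},\label{Gam}\\
\Delta&=\ws\cdot R_{2}\cdot\ws-(\ws\cdot R_{1}\cdot\kh)^{2}/R_{k}+\tfrac12c^{2}Q_{abcd}w_{sa}w_{sb}V_{c}V_{d}.\label{Del}
\end{align}
We use the same letters for the corresponding symmetric matrices. The phonons of the system at rest satisfy $K\xi_{\alpha}=c_{\alpha}^{2}M\xi_{\alpha}$, with $\xi_{\alpha}^{T}M\xi_{\beta}=\delta_{\alpha\beta}$. Let $\Gamma_{\alpha\beta}=\xi_{\alpha}^{T}\Gamma\xi_{\beta}$, and let $\Delta_{\alpha}=\xi_{\alpha}^{T}\Delta\xi_{\alpha}$ at $c=c_{\alpha}$.

Then, with $\langle\dots\rangle$ the average over $\kh$, to order $T^{d+1}$ we find (see Appendix~\ref{app:Phonons})
\begin{align}
\wn\cdot\rho_{p}\cdot\wn&=d\sum_{\alpha}\big\langle\rho_{\alpha}(\kh\cdot\wn)^{2}\big\rangle,\label{mainP}\\
\ws\cdot\rho_{n}\cdot\wn&=d\sum_{\alpha}\big\langle\rho_{\alpha}\Gamma_{\alpha\alpha}\,\kh\cdot\wn\big\rangle,\label{mainN}\\
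\ws\cdot\delta\rho_{s}\cdot\ws&=d\,A_{d}T^{d+1}\Big\langle\sum_{\alpha}\frac{\Delta_{\alpha}}{c_{\alpha}^{d+2}}-2\sum_{\alpha,\beta}f_{\alpha\beta}\Gamma_{\alpha\beta}^{2}\Big\rangle,\label{mainS}
\end{align}
where
\begin{equation}
f_{\alpha\beta}=\frac{c_{\beta}^{-d}-c_{\alpha}^{-d}}{c_{\alpha}^{2}-c_{\beta}^{2}},\qquad
f_{\alpha\beta}=\frac{d}{2c_{\alpha}^{d+2}}\ \ \hbox{if }c_{\alpha}=c_{\beta}.
\end{equation}
Here $\delta\rho_{s}=\rho_{s}(T)-\rho_{s}(0)$ is taken at fixed density and fixed lattice. If the lattice is free to expand, the change in the ground state $\rho_{s}$ due to the thermal strain must be added.

{\bf Isotropic Lattice.} Since $K$, $M$, and $\Gamma$ involve only tensors of rank four or less, what follows also applies to the triangular lattice in $d=2$. We take $\kh$ along $z$. The change in the true density is $\rho'=n'-\rho e_{z}$. In terms of the usual elastic coefficients,\cite{Later,Platt24}
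\begin{equation}
K=\alpha_{\rho\rho}\rho'^{2}+2\alpha_{\rho u}\rho'e_{z}+\alpha_{uu}e_{z}^{2}+K_{\perp}e_{\perp}^{2}.
\end{equation}
Under a change in density and a symmetrized strain $u_{ik}$, the laboratory tensor $\rho_{s}$ changes by
\begin{equation}
\rho'_{s,ik}=\big[b_{\rho}\rho'+(b_{\parallel}-2b_{\perp})u_{ll}\big]\delta_{ik}+2b_{\perp}u_{ik}.
\label{bs}
\end{equation}
Thus $b_{\rho}=\partial\rho_{s}/\partial\rho$, $b_{\parallel}=\partial\rho_{s,zz}/\partial u_{zz}$ at fixed $\rho$, and $b_{\perp}$ gives the anisotropy induced by shear.

Because $R(n,F)=(\det F)F^{-1}\rho_{s}F^{-T}$, we have $R_{1}=\rho'_{s}+\rho_{s}(e_{z}\openone-\bm e\kh-\kh\bm e)$. Then \eqref{Gam} reduces to
\begin{equation}
\Gamma=\ws\cdot\rho'_{s}\cdot\bm V-\rho_{s}\sigma\,\ws\cdot\bm e .
\label{GamIso}
\end{equation}
For a purely longitudinal or purely transverse wave this is proportional to $w_{sz}$, so $\Gamma_{\alpha\alpha}=\gamma_{\alpha}w_{sz}$. Eqs.~\eqref{mainP} and \eqref{mainN} become
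\begin{equation}
\rho_{p}=\sum_{\alpha}\rho_{\alpha},\qquad \rho_{n}=\sum_{\alpha}\gamma_{\alpha}\rho_{\alpha},\qquad \rho_{e}=\sum_{\alpha}(1-\gamma_{\alpha})\rho_{\alpha}.
\label{iso}
\end{equation}

For longitudinal waves set $\eta_{s}=\sqrt{\rho_{s}}\,\sigma$ and $\eta_{L}=-\sqrt{\rho_{L}}\,e_{z}$. Then $M=\eta_{s}^{2}+\eta_{L}^{2}$ and $\rho'=\sqrt{\rho_{s}}\,\eta_{s}+\sqrt{\rho_{L}}\,\eta_{L}$, so
\begin{gather}
K_{ss}=\rho_{s}\alpha_{\rho\rho},\qquad
K_{sL}=\sqrt{\frac{\rho_{s}}{\rho_{L}}}\,(\rho_{L}\alpha_{\rho\rho}-\alpha_{\rho u}),\qquad
K_{LL}=\rho_{L}\alpha_{\rho\rho}-2\alpha_{\rho u}+\frac{\alpha_{uu}}{\rho_{L}},\label{Kmat}\\
\frac{\Gamma}{w_{sz}}=b_{\rho}\eta_{s}^{2}+\Big(\frac{b_{\parallel}}{\rho_{L}}-b_{\rho}\Big)\eta_{L}^{2}+\frac{\rho_{s}+b_{\rho}(\rho_{L}-\rho_{s})-b_{\parallel}}{\sqrt{\rho_{s}\rho_{L}}}\,\eta_{s}\eta_{L}.\label{Gmat}
\end{gather}
The eigenvalues of \eqref{Kmat} are $c_{1}^{2}>c_{2}^{2}$, and the projector on mode 1 is $(K-c_{2}^{2})/(c_{1}^{2}-c_{2}^{2})$. Taking its trace with \eqref{Gmat} gives $\gamma_{1}$, and similarly for $\gamma_{2}$. For transverse waves $M=\rho_{L}e_{\perp}^{2}$ and $\Gamma=b_{\perp}e_{\perp}^{2}w_{sz}$. Therefore
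\begin{equation}
\gamma_{1,2}=\pm\frac{\rho_{s}(\rho_{L}\alpha_{\rho\rho}-\alpha_{\rho u})-b_{\rho}(\alpha_{uu}-\rho\alpha_{\rho u})+b_{\parallel}(c_{1,2}^{2}-\rho\alpha_{\rho\rho}+\alpha_{\rho u})}{\rho_{L}(c_{1}^{2}-c_{2}^{2})},\qquad
\gamma_{\perp}=\frac{b_{\perp}}{\rho_{L}}.
\label{gamma12}
\end{equation}
In one dimension $\gamma_{1,2}$ describe the Doppler shifts studied in Ref.~\onlinecite{Zawislak24}.\cite{DopplerNote}

The trace of \eqref{Gmat} gives the sum rule $\gamma_{1}+\gamma_{2}=b_{\parallel}/\rho_{L}$, which is independent of the elastic coefficients. For weakly linked droplets, where $\rho_{s}$ and its derivatives are small, every $\gamma_{\alpha}$ is small. Then $\rho_{e}\approx\rho_{p}\gg|\rho_{n}|$, so the entrainment supplies nearly all of the inertia of the normal fluid.

{\bf Sign of $\bm{\rho_{n}}$.} For dipolar gases $\alpha_{\rho u}$ is small.\cite{Platt24} For $\alpha_{\rho u}=0$, with $c_{\rho}^{2}\equiv\rho\alpha_{\rho\rho}$, eqs.~\eqref{iso} and \eqref{gamma12} give
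\begin{equation}
\rho_{L}\rho_{n}=-(\rho_{s}\rho_{L}\alpha_{\rho\rho}-b_{\rho}\alpha_{uu})\frac{\rho_{2}-\rho_{1}}{c_{1}^{2}-c_{2}^{2}}
+b_{\parallel}\frac{\rho_{1}(c_{1}^{2}-c_{\rho}^{2})+\rho_{2}(c_{\rho}^{2}-c_{2}^{2})}{c_{1}^{2}-c_{2}^{2}}+(d-1)b_{\perp}\rho_{\perp}.
\label{rhon}
\end{equation}
By \eqref{Landau}, $\rho_{2}>\rho_{1}$. By \eqref{Kmat}, $\det(K-c_{\rho}^{2})=-\alpha_{\rho\rho}\alpha_{uu}<0$, so $c_{2}^{2}<c_{\rho}^{2}<c_{1}^{2}$. Both fractions in \eqref{rhon} are therefore positive. Hence, in any dimension and for any superfluid fraction,
\begin{equation}
\rho_{n}<0\qquad\hbox{if}\qquad b_{\parallel}\le0,\quad b_{\perp}\le0,\quad b_{\rho}<\rho_{s}\rho_{L}\alpha_{\rho\rho}/\alpha_{uu}.
\label{criterion}
\end{equation}
By continuity this persists for small $\alpha_{\rho u}$. The first two conditions say that pulling the lattice sites apart does not enhance the superflow between them.

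The reason for the sign is that a phonon whose frequency is shifted by $\gamma\,\bm k\cdot\ws$ carries a mass current $\gamma\hbar\bm k$. The heat resides mostly in the slow branches, where $\gamma$ can be negative. The negative Doppler shift of the lower branch, found in simulations of $^{164}$Dy in a tube,\cite{Zawislak24} corresponds to $\gamma_{2}<0$.

{\bf Ring.} For $d=1$, with $\gamma_{12}=\Gamma_{12}/w_{s}$, we have
\begin{gather}
\rho_{p}=\frac{\pi T^{2}}{3\hbar}\Big(\frac1{c_{1}^{3}}+\frac1{c_{2}^{3}}\Big),\qquad
\rho_{n}=\frac{\pi T^{2}}{3\hbar}\Big(\frac{\gamma_{1}}{c_{1}^{3}}+\frac{\gamma_{2}}{c_{2}^{3}}\Big),\\
\delta\rho_{s}=\frac{\pi T^{2}}{6\hbar}\Big[\sum_{\alpha=1,2}\frac{\Delta_{\alpha}/w_{s}^{2}-\gamma_{\alpha}^{2}}{c_{\alpha}^{3}}-\frac{4\gamma_{12}^{2}}{c_{1}c_{2}(c_{1}+c_{2})}\Big].
\end{gather}
As the simplest example, let the ground state $\rho_{s}$ be independent of density, strain, and flow, and let $\alpha_{\rho u}=0$. Then $R(n,F)=\rho_{s}/F$, so $\Delta=0$, and
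\begin{equation}
\gamma_{1}=-\gamma_{2}=\frac{\rho_{s}\alpha_{\rho\rho}}{c_{1}^{2}-c_{2}^{2}},\qquad \gamma_{12}^{2}=\frac{\rho_{s}}{4\rho_{L}}-\gamma_{1}^{2}.
\end{equation}
Both $\delta\rho_{s}$ and $\rho_{n}$ are negative. Here the mass lost by the superfluid on heating goes to the lattice, and not to the normal fluid.

\section{Transverse Modes ($\perp$)}
\label{s:transverse}

This section and the next apply to an isotropic lattice, and do not require low $T$ unless stated. We take deviations proportional to $e^{ikz-i\omega t}$. For transverse motion $n'=S'=v_{s}=0$. With $u$ the lattice displacement, \eqref{eqj} and \eqref{eqp} give
\begin{equation}
(\rho-\rho_{s})\dot v_{L}+\rho_{n}\dot w_{n}=-K_{\perp}k^{2}u,\qquad \rho_{n}\dot v_{L}+\rho_{p}\dot w_{n}=-Dw_{n}.
\end{equation}
Using $v_{L}=\dot u$ and setting the determinant to zero yields
\begin{equation}
\omega(\omega^{2}-C_{\perp}^{2}k^{2})+\frac{i}{\tau}(\omega^{2}-c_{\perp}^{2}k^{2})=0,
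\end{equation}
where
\begin{equation}
c_{\perp}^{2}=\frac{K_{\perp}}{\rho-\rho_{s}},\qquad
1-\frac{c_{\perp}^{2}}{C_{\perp}^{2}}=\frac{\rho_{n}^{2}}{\rho_{p}(\rho-\rho_{s})},\qquad
\tau=\frac1D\Big(\rho_{p}-\frac{\rho_{n}^{2}}{\rho-\rho_{s}}\Big).
\label{tau}
\end{equation}
By \eqref{stab}, $\tau>0$ and $C_{\perp}\ge c_{\perp}$.

{\bf Short Times.} For $k=0$ a uniform drift decays, with $\omega=-i/\tau$.

{\bf Low Frequency.} For $\omega\tau\ll1$ we have $\omega\approx\pm c_{\perp}k-\frac i2(C_{\perp}^{2}-c_{\perp}^{2})k^{2}\tau$.

{\bf High Frequency.} For $\omega\tau\gg1$ we have $\omega\approx\pm C_{\perp}k-(i/2\tau)(1-c_{\perp}^{2}/C_{\perp}^{2})$. The crossover thus measures $\rho_{n}^{2}/\rho_{p}$, which reduces to $\rho_{n}$ when $\rho_{e}=0$.

\section{Longitudinal Modes ($\parallel$)}
\label{s:longitudinal}

We introduce three displacements $q=(q_{1},q_{2},q_{3})$ by $\dot q=(g,v_{L},w_{n})$. Then \eqref{eqn}, \eqref{eqF}, and \eqref{eqS} give $\partial_{z}q=(-n',F'_{zz},-S'/S)$. Let ${\cal K}$ be the matrix of second derivatives of $\varepsilon$ with respect to these three quantities, so that $(-\mu',\Lambda'_{zz},-ST')={\cal K}\partial_{z}q$. Further, Sect.~\ref{s:Thermo} gives $(v_{s},j,p)={\cal M}\dot q$, with
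\begin{equation}
{\cal M}=\begin{pmatrix}1/\rho_{s}&1&-\rho_{n}/\rho_{s}\\ 1&\rho&0\\ -\rho_{n}/\rho_{s}&0&\rho_{p}+\rho_{n}^{2}/\rho_{s}\end{pmatrix},\qquad E_{\rm kin}=\tfrac12\dot q^{T}{\cal M}\dot q .
\end{equation}
In a stable state both ${\cal M}$ and ${\cal K}$ are positive definite. Eqs.~\eqref{eqth}, \eqref{eqj}, and \eqref{eqp} become
\begin{equation}
\big[\omega^{2}{\cal M}-k^{2}{\cal K}+i\omega\,{\rm diag}(0,0,D)\big]q=0.
\label{long}
\end{equation}

Let $C_{1}^{2}\ge C_{2}^{2}\ge C_{3}^{2}$ be the roots of $\det(C^{2}{\cal M}-{\cal K})=0$. Let $c_{1}^{2}\ge c_{2}^{2}$ be the roots for the upper $2\times2$ blocks. The latter describe motion with $v_{n}=v_{L}$, so they give the AL velocities, and as $T\rightarrow0$ they become those of Sect.~\ref{s:Densities}. The determinant of \eqref{long} is linear in $D$. Also, $\det{\cal M}=[\rho_{p}(\rho-\rho_{s})-\rho_{n}^{2}]/\rho_{s}$, and the upper block of ${\cal M}$ has determinant $(\rho-\rho_{s})/\rho_{s}$. Hence, with the same $\tau$ as in \eqref{tau},
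\begin{equation}
\prod_{l=1}^{3}(\omega^{2}-C_{l}^{2}k^{2})+\frac{i\omega}{\tau}(\omega^{2}-c_{1}^{2}k^{2})(\omega^{2}-c_{2}^{2}k^{2})=0.
\label{disp}
\end{equation}

The $C_{l}^{2}$ are the stationary values of $q^{T}{\cal K}q/q^{T}{\cal M}q$, and $c_{1,2}^{2}$ are its stationary values under the single constraint $q_{3}=0$. The minimax principle then gives
\begin{equation}
C_{1}\ge c_{1}\ge C_{2}\ge c_{2}\ge C_{3}>0.
\label{interlace}
\end{equation}
Multiplying \eqref{long} by $q^{\dagger}$ gives $\omega^{2}q^{\dagger}{\cal M}q+i\omega D|q_{3}|^{2}-k^{2}q^{\dagger}{\cal K}q=0$. For real $k\ne0$, both roots of this quadratic are nonzero and have ${\rm Im}\,\omega\le0$.

The zero frequency mode of Ref.~\onlinecite{Saslow25} is therefore absent. That mode arises when $P'$ is dropped from the momentum equation, as is done there for a perfect lattice. Only two restoring forces, $\mu'$ and the strain, then remain for three displacements.

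In the expansions below we take the velocities to be distinct.

{\bf Short Times.} For $k=0$ we again have $\omega=-i/\tau$, with $v_{s}$ and $j$ constant. In a ring with no circulation and no angular momentum, $v_{L}=-\rho_{n}w_{n}/(\rho-\rho_{s})$. Thus for $\rho_{n}<0$ the lattice drifts in the direction of the heat flow. Similarly, for steady heat flow in a closed channel ($j=v_{L}=0$) we have $v_{s}=-\rho_{n}v_{n}/\rho_{s}$. For $\rho_{n}<0$ the superfluid moves away from the heater, opposite to its motion in liquid $^{4}$He.

{\bf Low Frequency.} For $\omega\tau\ll1$, eq.~\eqref{disp} gives the two AL sounds and a heat diffusion mode:
\begin{equation}
\omega\approx\pm c_{1}k+\frac{i\tau k^{2}}{2}\frac{\prod_{l}(c_{1}^{2}-C_{l}^{2})}{c_{1}^{2}(c_{1}^{2}-c_{2}^{2})}\quad(\hbox{and }c_{1}\leftrightarrow c_{2}),\qquad
\omega\approx-i\tau k^{2}\Big(\frac{C_{1}C_{2}C_{3}}{c_{1}c_{2}}\Big)^{2}.
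\end{equation}

{\bf High Frequency.} For $\omega\tau\gg1$ there are three sounds,
\begin{equation}
\omega\approx\pm C_{l}k-\frac{iZ_{l}}{2\tau},\qquad Z_{l}=\frac{(C_{l}^{2}-c_{1}^{2})(C_{l}^{2}-c_{2}^{2})}{\prod_{l'\ne l}(C_{l}^{2}-C_{l'}^{2})}.
\end{equation}
By \eqref{interlace} $Z_{l}\ge0$, and by partial fractions $\sum_{l}Z_{l}=1$. The three damping rates due to drag therefore sum to $1/2\tau$.

At low $T$ the third row and column of ${\cal M}$ and of ${\cal K}$ are of order $T^{d+1}$. On normalizing $q_{3}$, its coupling to $q_{1}$ and $q_{2}$ vanishes as $T^{(d+1)/2}$. The $C_{l}$ then tend to $c_{1}$, $c_{2}$, and a thermal wave velocity $c_{T}$. Since $S=(d+1)A_{d}T^{d}\sum_{\alpha}c_{\alpha}^{-d}$,
\begin{equation}
c_{T}^{2}=\frac{S^{2}}{\rho_{p}}\frac{\partial T}{\partial S}=\frac1d\,\frac{\sum_{\alpha}c_{\alpha}^{-d}}{\sum_{\alpha}c_{\alpha}^{-d-2}}.
\label{cT}
\end{equation}
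This has the form known for second sound in dielectrics,\cite{Pitaevskii68} but with $d+1$ branches. It contains $\rho_{p}$ rather than $\rho_{n}$, so it is real even when $\rho_{n}<0$. For a ring, $c_{T}=c_{1}c_{2}(c_{1}^{2}-c_{1}c_{2}+c_{2}^{2})^{-1/2}$, which lies between $c_{2}$ and $c_{1}$.

\section{Summary and Conclusions}

The three velocities of a supersolid require four densities. We have expressed all four, through order $T^{d+1}$, in terms of the ground state energy \eqref{ground}. Thus a ground state method, such as Gross-Pitaevskii theory, suffices to fix the inertia of the normal fluid at low $T$.

Because the lattice provides a second frame of reference, the quasimomentum of a phonon need not equal the mass current that it carries. As a result $\rho_{p}$, $\rho_{n}$, and $-\delta\rho_{s}$ are different, and they can be measured separately. The thermal wave gives $\rho_{p}$. The transverse crossover then gives the magnitude of $\rho_{n}$, and the drift of the lattice in a heat current gives its sign. The equilibrium moment of inertia of a thin ring gives $\delta\rho_{s}$.

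The theory has limitations. The low $T$ formulas require $T$ to be small compared with the zone boundary phonon energies and with any gaps, but large compared with the phonon level spacing. A ring must therefore contain many droplets, and phase slips must be rare on the time scale of the measurement. The high frequency modes require $\tau^{-1}\ll\omega\ll\tau_{N}^{-1}$, where $\tau_{N}$ is the time for collisions that conserve quasimomentum. In a clean lattice such a window is expected at low $T$, where umklapp processes are activated,\cite{Pitaevskii68} but we have calculated neither $\tau$ nor $\tau_{N}$. Nor have we evaluated the coefficients in \eqref{ground} for a particular gas.

\appendix

\section{Irreversible Thermodynamics}
\label{app:IrTh}

\subsection{Equations of Motion}

We follow the kinetic derivation of two-fluid hydrodynamics,\cite{Khalatnikov} working in lattice coordinates. The slow fields have the Lagrangian density $-n\dot\theta+\bm j\cdot\dot{\bm x}-E$. Here $E$ includes the energy of the excitations, which have occupations $N(\bm k)$ and frequencies $\omega(\bm k)$, and it is varied at fixed $N$. The occupations satisfy
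\begin{equation}
\dot N+\frac{\partial\omega}{\partial k_{a}}\partial_{a}N-\partial_{a}\omega\frac{\partial N}{\partial k_{a}}=(\dot N)_{\rm coll}.
\label{kin}
\end{equation}
In local equilibrium $N=(e^{y}-1)^{-1}$, with $y=\hbar(\omega-\bm k\cdot\wn)/T$. This $N$ minimizes $E$ at fixed $S$ and $\bm p$, so the derivatives of $E$ at fixed $N$ are the coefficients in \eqref{dE}. Varying $\theta$, $n$, $\bm x$, and $\bm j$ then gives \eqref{eqn}--\eqref{eqF}.

Let $\int$ denote $\sum_{\alpha}\int d^{d}k/(2\pi)^{d}$, and define the pressure of the excitations by
\begin{equation}
P_{T}=-T\int\ln(1-e^{-y}),\qquad dP_{T}=S\,dT+\bm p\cdot d\wn-\int N\hbar\,d\omega .
\label{PT}
\end{equation}
The moment of \eqref{kin} with $\hbar k_{a}$ is
\begin{equation}
\dot p_{a}+\partial_{b}\int\hbar k_{a}\frac{\partial\omega}{\partial k_{b}}N+\int N\hbar\,\partial_{a}\omega={\cal F}_{a},
\end{equation}
where ${\cal F}_{a}$ is the rate of change of quasimomentum due to collisions. An integration by parts shows that the first integral is $p_{a}w_{nb}+P_{T}\delta_{ab}$. Using \eqref{PT} for $\partial_{a}P_{T}$ then gives the left side of \eqref{eqp}.

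The entropy per mode is a function of $y$ alone. Its product with $\partial\omega/\partial\bm k-\wn$ is thus a total derivative in $\bm k$, and the entropy flux is $S\wn$.

\subsection{Rate of Heat Production}

Let $\dot S+\partial_{a}(Sw_{na})={\cal R}/T$. Substituting the equations of motion into \eqref{dE} gives, with no linearization,
\begin{equation}
\dot E+\partial_{a}\Big[(\mu-\tfrac12v_{L}^{2})g_{a}-v_{Li}(\Lambda_{ia}-v_{Li}g_{a})+(TS+\wn\cdot\bm p)w_{na}\Big]={\cal R}+w_{na}{\cal F}_{a}.
\end{equation}
Energy conservation requires ${\cal R}=-w_{na}{\cal F}_{a}$. For ${\cal R}\ge0$ we take ${\cal F}_{a}=-D_{ab}w_{nb}$ with $D$ positive. This completes \eqref{eqp} and \eqref{eqS}.

\section{Phonons in a Flowing Supersolid}
\label{app:Phonons}

\subsection{Quadratic Lagrangian}

At $T=0$, to lowest order in gradients,
\begin{equation}
{\cal L}=-n\dot\theta+\tfrac12n\dot{\bm x}^{2}-\varepsilon(n,F,\ws),\qquad w_{sa}=\partial_{a}\theta-\dot{\bm x}\cdot\partial_{a}\bm x .
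\label{Lag}
\end{equation}
This is Son's action,\cite{Son05} written in lattice coordinates with $n$ retained as a variable. Both $\dot\theta-\frac12\dot{\bm x}^{2}$ and $\ws$ are Galilean invariant.

We expand about a lattice at rest with uniform $\ws$. Let the deviations $n'$, $\theta'$, and $\bm u=\bm x-\bm X$ depend only on $\zeta=\kh\cdot\bm X-ct$. Set $s=d\theta'/d\zeta$, $\bm e=d\bm u/d\zeta$, and $\bm Y=s\kh+c\bm e$. The change in $\ws$ is exactly $\bm Y+ce^{2}\kh$. By \eqref{ground}, the part of \eqref{Lag} quadratic in the amplitudes is
\begin{align}
{\cal L}_{2}={}&cn's+\tfrac12\rho c^{2}e^{2}-\tfrac12K-\tfrac12\bm Y\cdot R\cdot\bm Y-\ws\cdot R_{1}\cdot\bm Y-c(\ws\cdot R\cdot\kh)e^{2}\nonumber\\
&-\tfrac12\ws\cdot R_{2}\cdot\ws-\tfrac14Q_{abcd}w_{sa}w_{sb}Y_{c}Y_{d}+O(w_{s}^{3}).
\label{L2}
\end{align}
The wave equations state that ${\cal L}_{2}$ is stationary in $n'$, $s$, and $\bm e$.

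Now put $s=c\sigma+\tilde s$, so that $\bm Y=c\bm V+\tilde s\kh$. Because $\kh\cdot R\cdot\bm V=n'$, the first four terms of \eqref{L2} become $\frac12(c^{2}M-K-R_{k}\tilde s^{2})$. The fifth term contains $-(\ws\cdot R_{1}\cdot\kh)\tilde s$. Hence $\tilde s=-(\ws\cdot R_{1}\cdot\kh)/R_{k}+O(w_{s}^{2})$, and eliminating it gives
\begin{equation}
2{\cal L}_{2}=c^{2}M-2c\Gamma-K-\Delta+O(w_{s}^{3}),
\label{pencil}
\end{equation}
with the forms \eqref{M}--\eqref{Del}.

\subsection{Phonon Velocities}

First let the $c_{\alpha}$ be distinct. In the basis $\xi_{\alpha}$, eliminating the amplitudes with $\beta\ne\alpha$ from \eqref{pencil} gives, through second order in $\ws$,
\begin{equation}
c^{2}-c_{\alpha}^{2}-2c\Gamma_{\alpha\alpha}-\Delta_{\alpha}-\sum_{\beta\ne\alpha}\frac{4c_{\alpha}^{2}\Gamma_{\alpha\beta}^{2}}{c_{\alpha}^{2}-c_{\beta}^{2}}=0.
\end{equation}
The positive root is
\begin{equation}
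\tilde c_{\alpha}=c_{\alpha}+\Gamma_{\alpha\alpha}+\frac{\Gamma_{\alpha\alpha}^{2}+\Delta_{\alpha}}{2c_{\alpha}}+2c_{\alpha}\sum_{\beta\ne\alpha}\frac{\Gamma_{\alpha\beta}^{2}}{c_{\alpha}^{2}-c_{\beta}^{2}}+O(w_{s}^{3}).
\label{ctilde}
\end{equation}

\subsection{Phonon Free Energy}

The spatial averages of $n$, $F$, $\bm j$, and $\partial_{a}\theta$ are constants of the motion. With these fixed, the modes with $\bm k\ne0$ are oscillators of energy $\hbar\tilde c_{\alpha}k$ and quasimomentum $\hbar\bm k$. Their zero-point energy is already included in \eqref{ground}. They add $-P_{T}$ to $E-TS-\wn\cdot\bm p$. A small correction is unchanged by a Legendre transformation, here from $\bm j$ to $\bm v_{L}$, so they also add $-P_{T}$ to $\Phi$ at fixed $n$, $F$, and $\ws$. The radial integral in \eqref{PT} then gives
\begin{equation}
\Phi=\varepsilon(n,F,\ws)\big|_{T=0}-A_{d}T^{d+1}\Big\langle\sum_{\alpha}(\tilde c_{\alpha}-\kh\cdot\wn)^{-d}\Big\rangle .
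\label{PhiT}
\end{equation}
Thermal phonons have $k\propto T$ and mean square amplitudes $\xi^{2}\propto T^{d+1}$. Terms with more gradients, and anharmonic terms, therefore give higher powers of $T$. Gapped modes give exponentially small terms.

By \eqref{ctilde}, the part of the sum in \eqref{PhiT} of second order in the velocities is
\begin{equation}
\frac d2\sum_{\alpha}\frac{(d+1)(\Gamma_{\alpha\alpha}-\kh\cdot\wn)^{2}-\Gamma_{\alpha\alpha}^{2}-\Delta_{\alpha}}{c_{\alpha}^{d+2}}-2d\sum_{\alpha\ne\beta}\frac{c_{\alpha}^{-d}\,\Gamma_{\alpha\beta}^{2}}{c_{\alpha}^{2}-c_{\beta}^{2}}.
\end{equation}
On symmetrizing in $\alpha$ and $\beta$, the last term becomes $d\sum_{\alpha\ne\beta}f_{\alpha\beta}\Gamma_{\alpha\beta}^{2}$. The terms in $\Gamma_{\alpha\alpha}^{2}$ add up to $d\sum_{\alpha}f_{\alpha\alpha}\Gamma_{\alpha\alpha}^{2}$. The total is
\begin{equation}
\frac{d(d+1)}{2}\sum_{\alpha}\frac{(\kh\cdot\wn)^{2}-2\Gamma_{\alpha\alpha}\,\kh\cdot\wn}{c_{\alpha}^{d+2}}-\frac d2\sum_{\alpha}\frac{\Delta_{\alpha}}{c_{\alpha}^{d+2}}+d\sum_{\alpha,\beta}f_{\alpha\beta}\Gamma_{\alpha\beta}^{2}.
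\label{second}
\end{equation}
Comparison of \eqref{PhiT} with \eqref{Phi} now gives \eqref{mainP}--\eqref{mainS}.

To include degenerate branches, write the sum in \eqref{PhiT} as a contour integral, around all of the positive roots, of $(c-\kh\cdot\wn)^{-d}$ times the logarithmic derivative of the determinant of \eqref{pencil}. This is analytic in the matrix elements even where roots coincide. Thus \eqref{second} holds there by continuity, with the limiting value of $f_{\alpha\beta}$.

\subsection{Limiting Cases}

{\bf (a)} For a rigid isotropic lattice $\bm e=0$. There is one branch, with $n'^{2}=\rho_{s}$ and $V^{2}=1/\rho_{s}$. With the quartic term of \eqref{ground} written as $Qw_{s}^{4}/24$, eq.~\eqref{mainS} gives
\begin{equation}
\delta\rho_{s}=-\frac{A_{d}T^{d+1}}{c^{d+2}}\Big[(d+1)\Big(\frac{\partial R}{\partial n}\Big)^{2}-\frac d2\rho_{s}\frac{\partial^{2}R}{\partial n^{2}}-(d+2)\frac{Qc^{2}}{6\rho_{s}}\Big].
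\end{equation}
This is Eq.~(1) of the first paper of BPS.\cite{BPS} For $R=n$ and $Q=0$ it is Landau's result.

{\bf (b)} For a Galilean superfluid that passes through an ordinary crystal without interacting with it, $R(n,F)=(n-\rho_{L})F^{-1}F^{-T}$ and $Q=0$. With $n'=\rho_{s}(\sigma+e_{z})$,
\begin{equation}
R_{1}=n'\openone-\rho_{s}(\bm e\kh+\kh\bm e),\qquad R_{2}=\rho_{s}\big[\bm e\bm e-\sigma(\bm e\kh+\kh\bm e)\big].
\end{equation}
In \eqref{Gam} and \eqref{Del} every term containing $\bm e$ cancels, leaving $\Gamma=\rho_{s}\sigma^{2}w_{sz}$ and $\Delta=-\rho_{s}\sigma^{2}w_{sz}^{2}$. The superfluid branch has $\tilde c=c+w_{sz}$, and the crystal branches are unshifted, as they must be. Then $\rho_{n}=-\delta\rho_{s}$ has Landau's value for the superfluid branch. Even here $\rho_{e}\ne0$, since it is the sum of $\rho_{\alpha}$ over the crystal branches.

\end{document}
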